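# Homological transcendence degree without Calabi–Yau duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli and Zhang proved that the quotient division ring of an Artin–Schelter regular Ore domain $A$ has homological transcendence degree $\operatorname{gldim}A$. We give a short proof using only minimal resolutions and flatness of Ore localization. The known proofs first show that $A$ is twisted Calabi–Yau; ours does not need this. A separate argument removes a noetherian hypothesis from their companion theorem on algebras of infinite global dimension.

## 1. Introduction

Let $k$ be a field and write $\otimes=\otimes_k$. For a $k$-algebra $B$, let $B^\circ$ be the opposite algebra and $B^e=B\otimes B^\circ$. For an automorphism $\sigma$ of $B$, let $B^\sigma$ be the bimodule $B$ with its right action twisted by $\sigma$. Ore, Goldie and noetherian conditions are two-sided, and "semisimple" includes "artinian".

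The *homological transcendence degree* of a simple artinian algebra $Q$ is $\operatorname{Htr}Q=\operatorname{injdim}Q^e$, the injective dimension of $Q^e$ as a left module over itself [YZ].

Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a connected graded algebra, and put $\mathfrak m=A_{\ge1}$. It is *Artin–Schelter (AS) regular of dimension $n$* if it has finite graded global dimension and the spaces $\operatorname{Ext}^i_A(k,A)$ and $\operatorname{Ext}^i_{A^\circ}(k,A)$ are zero for $i\ne n$ and one-dimensional for $i=n$. We do not assume that $A$ is noetherian, finitely generated, or of finite Gelfand–Kirillov dimension.

**Theorem 1** (Yekutieli–Zhang). *Let $A$ be AS regular of dimension $n$ and prime Goldie, for example an Ore domain. Let $Q$ be its quotient ring.*

*(a) $\operatorname{Htr}Q=\operatorname{gldim}Q^e=\operatorname{gldim}A=n$.*

*(b) $\operatorname{gldim}(Q\otimes U)\le n$ for every semisimple $k$-algebra $U$, and $\operatorname{Ext}^i_{Q^e}(Q,Q^e)\neq0$ exactly when $i=n$.*

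*(c) $\operatorname{Ext}^n_{Q^e}(Q,Q^e)\cong Q^\sigma$ for some automorphism $\sigma$ of $Q$.*

Part (a) contains the main theorem of [YZ], Theorem 0.2. Parts (a)–(c) together give its strongest form [YZ, Theorem 5.3], which adds that $Q$ is smooth, homologically uniform and rigid.

### Previous proofs

The upper bound $\operatorname{Htr}Q\le n$ is easy. The problem is to show that $\operatorname{Ext}^n_{A^e}(A,A^e)$ survives localization. Yekutieli and Zhang do so by computing this bimodule. They prove that
$$\operatorname{RHom}_{A^e}(A,A^e)\cong A^\sigma[-n],\tag{CY}$$
so that $A$ is, in current language, twisted Calabi–Yau [YZ, Proposition 4.5]. Their proof of (CY) uses the AS regularity of $A^e$, a chain of derived adjunctions, and minimal resolutions of complexes on both sides. They then build a rigid dualizing complex and localize it.

The localization step has a shorter treatment, due in various forms to Farinati [F], Baki [B, Theorem 4.7], and Lauritzen and Thomsen [LT, Lemma 8.1]. The simplest proof I know in the literature combines this with (CY) and the upper bound. Its main input is still (CY). The usual reference for (CY), [RRZ, Lemma 1.2], quotes it from [YZ]. Reyes and Rogalski [RR] extend it to non-connected algebras, also using derived categories.

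### What is new

We prove (a) and (b) without (CY), and without computing the top Ext group. A filtration shows that the *lower* Ext groups vanish, and vanishing survives localization. The top group over $Q^e$ is then forced to be nonzero, because the dual of a finite free resolution of a nonzero module cannot be exact.

This uses the AS condition on one side only. It needs no derived categories, dualizing complexes or invertible bimodules. Rigidity, part (c), becomes a quick consequence of the nonvanishing instead of the means of proving it.

Section 2 contains the complete proof. Steps 1 and 2 prove known facts ([SZ, Proposition 3.1], [YZ, Lemmas 4.3 and 5.1]), so that nothing has to be quoted from those papers. Steps 3 and 4 replace the duality theory. They are modelled on the classical argument that a perfect module in the sense of Rees [R] remains perfect under localization. A commutative counterpart of Step 3 is [AI, Proposition 3.12].

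Section 3 is a complement and is not needed for Theorem 1. It proves [YZ, Theorem 0.3] without the hypothesis that $A\otimes Q^\circ$ is noetherian.

## 2. Proof of Theorem 1

Besides basic homological algebra, we use only these textbook facts.

- Over a connected graded algebra, a graded module that is bounded below satisfies Nakayama's lemma. It has a *minimal* graded free resolution, meaning one whose differentials have all their entries in the augmentation ideal.
- The quotient ring $Q$ of a prime Goldie ring $A$ is simple artinian and flat over $A$ on both sides, and $Q\otimes_AQ=Q$. Every nonzero ideal of $A$ contains a regular element. See [MR, Chapter 2].

As usual, $\operatorname{Hom}_{A^e}(-,A\otimes A)$ is formed with the outer bimodule structure $a(x\otimes y)b=ax\otimes yb$. It is again a bimodule through the inner structure $a\cdot(x\otimes y)\cdot b=xb\otimes ay$.

### Step 1. A finite resolution

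Let $P\to A$ be the minimal graded free resolution of $A$ over $A^e$, with $P_i=A\otimes V_i\otimes A$. As a complex of right $A$-modules it is a free resolution of a free module, so it splits. Hence $P\otimes_AM$ is a free resolution of $M$ for every left $A$-module $M$. In particular $F=P\otimes_Ak$, with $F_i=A\otimes V_i$, is a minimal resolution of $k$. So $V_i=0$ for $i\gg0$.

Suppose that $d(F_{i+1})\subseteq A\otimes V'$ for a graded subspace $V'\subseteq V_i$. Each $\varphi$ in the graded dual of $V_i/V'$ gives a cocycle $a\otimes v\mapsto a\varphi(v)$ in $\operatorname{Hom}_A(F_i,A)$. By minimality, coboundaries take values in $\mathfrak m$, so this cocycle is a coboundary only if $\varphi=0$. Therefore
$$\dim V_i/V'\le\dim\operatorname{Ext}^i_A(k,A).$$

Now use descending induction on $i$. For $i>n$ we may take $V'=0$, so $V_i=0$. For $i\le n$ the module $F_{i+1}$ is finitely generated, so we may take $V'$ finite-dimensional, and $V_i$ is finite-dimensional.

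Thus $P$ has finitely generated terms and length at most $n$. The resolutions $P\otimes_AM$ give $\operatorname{gldim}A\le n$. Equality holds because $\operatorname{Ext}^n_A(k,A)\ne0$.

### Step 2. The upper bound

By flatness, $L=Q\otimes_AP\otimes_AQ$ is a resolution of $Q\otimes_AQ=Q$. Its terms are the finitely generated free $Q^e$-modules $Q\otimes V_i\otimes Q$, for $0\le i\le n$.

Let $U$ be semisimple and let $M$ be a $Q\otimes U$-module. Since $M$ is flat over $Q$, the complex $L\otimes_QM$ resolves $M$. Its terms are $Q\otimes V_i\otimes M$, with $Q$ acting on the first factor and $U$ on the last. They are projective over $Q\otimes U$ because $M$ is projective over $U$. So $\operatorname{gldim}(Q\otimes U)\le n$. Taking $U=Q^\circ$ gives $\operatorname{gldim}Q^e\le n$.

### Step 3. Vanishing below $n$

Filter the complex $C=\operatorname{Hom}_{A^e}(P,A\otimes A)$ by the subcomplexes
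$$G^j=\operatorname{Hom}_{A^e}(P,A\otimes A_{\ge j}),\qquad j\ge0.$$
Since $\mathfrak m$ annihilates $A_{\ge j}/A_{\ge j+1}=A_j$, we have
$$G^j/G^{j+1}\cong\operatorname{Hom}_A(P/P\mathfrak m,\,A\otimes A_j)=\operatorname{Hom}_A(F,A)\otimes A_j.\tag{1}$$
By the AS condition, these quotients have $H^i=0$ for $i<n$.

The space $\bigoplus_iV_i$ is finite-dimensional; let $\ell$ be its top degree. Then $C$ is a complex of graded vector spaces, and $G^j$ lies in degrees $\ge j-\ell$. So the filtration is finite in each degree, and $H^i(C)=0$ for $i<n$.

### Step 4. Nonvanishing at $n$

Let $L^*=\operatorname{Hom}_{Q^e}(L,Q^e)$. The $P_i$ are finitely generated and free, so $L^*\cong Q\otimes_AC\otimes_AQ$. By flatness,
$$\operatorname{Ext}^i_{Q^e}(Q,Q^e)=H^i(L^*)\cong Q\otimes_AH^i(C)\otimes_AQ.\tag{2}$$
This vanishes for $i\ne n$.

Suppose it also vanished for $i=n$. Then $L^*$ would be a bounded exact complex of free modules, hence split exact. Its dual $L^{**}\cong L$ would be exact too, contradicting $H_0(L)=Q\neq0$. Hence $\operatorname{Ext}^n_{Q^e}(Q,Q^e)\ne0$, and
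$$n\le\operatorname{injdim}Q^e\le\operatorname{gldim}Q^e\le n.$$
This proves (a) and (b). ∎

### Proof of (c)

Put $\omega=H^n(C)=\operatorname{coker}(C^{n-1}\to C^n)$. This is a graded bimodule, bounded below. Since $\mathfrak mC=G^1$, formula (1) shows that $\omega/\mathfrak m\omega\cong\operatorname{Ext}^n_A(k,A)$ is one-dimensional. By symmetry, so is $\omega/\omega\mathfrak m\cong\operatorname{Ext}^n_{A^\circ}(k,A)$. A nonzero homogeneous $u\in\omega$ of least degree lies in neither $\mathfrak m\omega$ nor $\omega\mathfrak m$. By Nakayama's lemma, $\omega=Au=uA$.

Suppose $au=0$ with $a\neq0$. Then the ideal $AaA$ annihilates $\omega=uA$. This ideal contains a regular element, so $Q\otimes_A\omega=0$, contradicting Step 4. Likewise $ua=0$ implies $a=0$.

So $u$ is a basis of $\omega$ on each side. The rule $ua=\sigma(a)u$ therefore defines an automorphism $\sigma$ of $A$, and $\omega\cong A^\sigma$. The automorphism extends to $Q$, and (2) gives $\operatorname{Ext}^n_{Q^e}(Q,Q^e)\cong Q^\sigma$. ∎

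**Remark.** Steps 2–4 also give information without the AS condition. Let $A$ be connected graded and prime Goldie, and suppose $k$ has a finite resolution by finitely generated graded free modules. The same argument proves
$$\min\{i:\operatorname{Ext}^i_A(k,A)\ne0\}\ \le\ \operatorname{Htr}Q\ \le\ \operatorname{gldim}A.$$

## 3. Complement: infinite global dimension

When $\operatorname{gldim}A=\infty$, Step 2 is unavailable. Yekutieli and Zhang instead develop local duality over $A\otimes U$ and localize injective resolutions [YZ, Section 6]. This requires $A\otimes U$ to be noetherian. The next proposition avoids that machinery and that hypothesis. Its splitting trick is adapted from the cohomology of groups; compare Gedrich and Gruenberg [GG].

**Proposition 2.** *Let $Q$ be a simple artinian $k$-algebra that has a resolution $L$, possibly infinite, by finitely generated free $Q^e$-modules. Suppose that $\operatorname{Ext}^i_{Q^e}(Q,Q^e)$ is zero for $i<n$ and isomorphic to some $Q^\sigma$ for $i=n$. Then $\operatorname{injdim}(Q\otimes U)\le n$ for every semisimple $k$-algebra $U$, and $\operatorname{Htr}Q=n$.*

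*Proof.* Let $D=\operatorname{Hom}_{Q^e}(L,Q^e)$, a complex of finitely generated free bimodules. Put $X=\operatorname{coker}(D^{n-1}\to D^n)$. Then $X$ contains $H^n(D)\cong Q^\sigma$, and
$$0\to D^0\to\cdots\to D^n\to X\to0\tag{3}$$
is exact.

Put $B=Q\otimes U$. For a $Q$-bimodule $Y$, let $T(Y)=\operatorname{Hom}_Q(Y,B)$ be the space of left $Q$-linear maps. It is a left $B$-module via
$$((q\otimes u)f)(y)=(1\otimes u)f(yq).$$
The contravariant functor $T$ is exact because $Q$ is semisimple. The $B$-module $T(Q\otimes Q)=\operatorname{Hom}_k(Q,B)$ is injective, because
$$\operatorname{Hom}_B(-,\operatorname{Hom}_k(Q,B))\cong\operatorname{Hom}_U(-,B)$$
and $U$ is semisimple. So $T$ turns (3) into an injective resolution of $T(X)$ of length at most $n$.

The inclusion $Q^\sigma\subseteq X$ gives a surjection $T(X)\to T(Q^\sigma)$. Evaluation at $1$ identifies $T(Q^\sigma)$ with $B$ twisted by $\sigma\otimes1$, which is free of rank one. Hence $B$ is a direct summand of $T(X)$, and $\operatorname{injdim}B\le n$.

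For $U=Q^\circ$ equality holds, since $\operatorname{Ext}^n_{Q^e}(Q,Q^e)\ne0$. ∎

In the next statement, terminology is as in [YZ]. In particular, $\operatorname{cd}A$ is the cohomological dimension of the $\mathfrak m$-torsion functor $\Gamma_{\mathfrak m}$.

**Corollary 3.** *Let $A$ be a noetherian prime connected graded algebra with quotient ring $Q$. Then $\operatorname{Htr}Q=n$ in each of these cases:*

*(i) $A$ has enough normal elements, and $n=\operatorname{GKdim}A$;*

*(ii) $A$ has an Auslander balanced dualizing complex, and $n=\operatorname{cd}A$;*

*(iii) $A$ is AS Gorenstein, and $n=\operatorname{injdim}A$.*

In [YZ, Theorem 0.3], cases (ii) and (iii) carry the extra hypothesis that $A\otimes Q^\circ$ is noetherian. Unlike Theorem 1, this corollary relies on published results about dualizing complexes. The localization computation below is that of [YZ, Proposition 4.2]; the new ingredient is Proposition 2.

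*Proof.* Define $P$, $F$ and $L$ as in Section 2. Since $A$ is noetherian, the terms of $F$ are finitely generated, and hence so are those of $P$ and $L$.

In each case $A$ has a rigid dualizing complex $R$. In particular, $R$ is a bounded complex of bimodules with
$$R\cong\operatorname{Hom}_{A^e}(P,R\otimes R)\tag{4}$$
in the derived category of bimodules. More precisely:

- In case (i), $R$ is Auslander and its lowest cohomology is in position $-n$ [YZ1, Corollary 6.9].
- In case (ii), the balanced dualizing complex is rigid and is the graded dual of $\mathrm R\Gamma_{\mathfrak m}(A)$ [V, Proposition 8.2(2) and Theorem 6.3]. So its lowest cohomology is in position $-n$. It is Auslander also as an ungraded complex [YZ1, Corollary 6.8].
- In case (iii), $R=A^\tau[n]$ for an automorphism $\tau$ [YZ1, Proposition 6.18].

We claim that for some automorphism $\tau$ of $Q$,
$$Q\otimes_AR\ \cong\ Q\otimes_AR\otimes_AQ\ \cong\ R\otimes_AQ\ \cong\ Q^\tau[n].\tag{5}$$
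This is clear in case (iii). In the other two cases, [YZ2, Proposition 3.3] shows that the cohomology of the first three complexes is a single $Q$-bimodule $W$ in position $-n$, and that $W$ has the same length as $Q$ on each side. Choose a left basis element $w$ of $W$ and define $\tau$ by $wq=\tau(q)w$. Then $\tau$ is injective because $Q$ is simple. Comparing lengths gives $wQ=W$, so $\tau$ is surjective. This proves (5).

Apply $Q\otimes_A-\otimes_AQ$ to (4). This functor commutes with $\operatorname{Hom}_{A^e}(P,-)$ because the $P_i$ are finitely generated and free and $R$ is bounded. Using (5), we obtain
$$Q^\tau[n]\cong\operatorname{Hom}_{A^e}\big(P,(R\otimes_AQ)\otimes(Q\otimes_AR)\big)\cong\operatorname{Hom}_{Q^e}(L,Q^\tau\otimes Q^\tau)[2n].$$
Now $Q^\tau\otimes Q^\tau$ is isomorphic to $Q\otimes Q$ with its two inner actions twisted by automorphisms. So $\operatorname{Ext}^i_{Q^e}(Q,Q^e)$ vanishes for $i\neq n$ and has the form $Q^\sigma$ for $i=n$. Proposition 2 applies. ∎
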